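# The Complexity of Smart “Predict, then Optimize”

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision-focused learning promises that a simple cost model can make good decisions even when it predicts poorly. We determine what it takes to keep this promise, that is, to learn to decide as well as the best linear model without assuming that the model is correct. For shortest paths on a grid with $d$ edges and $p$ features, $\tilde O(dp)$ samples suffice when computation is free. Under a standard cryptographic assumption, every subexponential-time learner needs $d^{\Omega(p\log d)}$ samples. This holds for Gaussian features, when a linear model routes perfectly, and whatever form the learned policy takes. In particular, no polynomial-time learner exists even for a single feature. For statistical query learners the bound is unconditional. The bound is tight, and it is attained by a learner that never looks at the optimization problem. The governing quantity is the parametric complexity of the nominal problem: the answer is $d^{\Theta(p)}$ for spanning trees, and it is $2^{d^{\Omega(1)}}$ for linear programs with one feature.

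## 1. Introduction

A common way to use data in operations is to predict a cost vector from features and pass the prediction to a solver. Elmachtoub and Grigas (2022) proposed judging the predictor by the excess cost of the resulting decision, which they called the SPO loss. They introduced the convex SPO+ surrogate and proved it consistent, under symmetric noise, when the hypothesis class is unrestricted. Their most striking finding was experimental: on grid networks with Gaussian features, linear models trained with SPO+ routed well although the true costs were far from linear.

This finding raises a basic question. *If some linear model makes good decisions, can we efficiently learn to make equally good ones?* It is NP-hard to minimize the empirical SPO loss, by reduction from binary classification, but that does not answer the question. The reduction needs many features, whereas applications often have few features and many edges. It also concerns only learners that return a linear model.

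Consider a dispatcher who observes one feature, such as the time of day. A linear model has two parameters per edge, so a modest history identifies a near-best one. We show that no feasible computation can exploit this fact in general. The reason is that a linear model followed by a shortest path solver is a powerful computing device. It can read about $\log^2 d$ bits of the feature and evaluate a pseudorandom function on them.

Our contributions are as follows.

1. We prove that subexponential-time learners need $d^{\Omega(p\log d)}$ samples for shortest paths on a grid (Theorem 1), although $\tilde O(dp)$ samples suffice statistically (Proposition 2). The lower bound also holds with arbitrarily small Gaussian cost noise and a Bayes-optimal linear model (Proposition 3).

2. We give a matching learner (Theorem 3). It partitions the feature space and averages the costs in each cell, without using the feasible region. In the worst case, therefore, computationally feasible decision-aware training improves on decision-blind training by at most a constant factor in the exponent.

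3. We relate these bounds to the parametric complexity of the nominal problem, for arbitrary combinatorial problems (Theorem 2).

### 1.1. Applications

The table gives the number of samples that feasible learners need for constant accuracy, when $p$ is at most a small power of $d$.

| Application | Nominal problem | Samples |
|---|---|---|
| Network design | minimum spanning tree | $d^{\Theta(p)}$ |
| Vehicle routing | shortest path on a grid | $d^{\Theta(p\log d)}$ |
| General planning | linear program | $2^{d^{\Omega(1)}}$, even for $p=1$ |

All three problems can be solved in polynomial time. Their learning complexities differ because their optimal solutions can change very different numbers of times as the costs move along a line.

### 1.2. Related Literature

Risk bounds for SPO+ and least squares (Liu and Grigas 2021, Ho-Nguyen and Kılınç-Karzan 2022, Hu et al. 2022) yield small regret when the model is well specified. Under misspecification, El Balghiti et al. (2019) prove generalization bounds for the SPO loss. Huang and Gupta (2024) and Bennouna et al. (2024) give nonconvex surrogates whose global minimizers are best in class. Theorem 1 shows that no method of this kind can have polynomial worst-case guarantees for routing.

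In learning theory, Diakonikolas, Iakovidis and Ma (2026) and Diakonikolas, Iakovidis, Kane and Ma (2026) give robust learners for an explicit list of decisions or a few halfspaces under Gaussian features. Hardness results for intersections of halfspaces (Klivans and Sherstov 2009, Daniely and Vardi 2021) transfer to the SPO loss, but they need many features. To our knowledge, Theorem 1 is the first hardness result for the SPO loss that applies to arbitrary output policies with a fixed number of features. Deriving hardness from pseudorandom functions is a classical idea (Valiant 1984, Kharitonov 1993). Our statistical query argument follows Blum et al. (1994).

A one-parameter shortest path problem can have $d^{\Theta(\log d)}$ breakpoints. The upper bound is due to Gusfield (1980); see Barth et al. (2022) for several parameters. The lower bound is due to Carstensen (1983a), with a simplification by Mulmuley and Shah (2001) and a planar version by Gajjar and Radhakrishnan (2019). Proposition 4 adapts their recursive idea. We need more than a count: the breakpoints must be evenly spaced, and the digits of the parameter must be usable in a further computation on the grid.

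Our use of parallel rounds of comparisons comes from parametric search (Megiddo 1983). Proposition 2 applies the counting method of Goldberg and Jerrum (1995). Our learner is a relative of the partition trees of Matoušek (1992).

## 2. The Best-in-Class Learning Framework

The framework has four ingredients.

1. *Nominal problem.* The feasible region $S\subseteq\mathbb R^d$ is a polytope with 0/1 vertices. Let $z^*(c)=\min_{w\in S}c^Tw$, and let $W^*(c)$ be the set of minimizers. An oracle $w^*(c)$ returns an optimal vertex.

2. *Data.* We observe $n$ independent copies of $(x,c)$, where $x\in\mathbb R^p$. Their law is arbitrary, subject to the normalization $\max_{w\in S}c^Tw-z^*(c)\le1$. A policy $\pi:\mathbb R^p\to S$ has risk
$$R(\pi)=\mathbb E\,[c^T\pi(x)-z^*(c)].$$

3. *Benchmark.* With $\bar x=(1,x)$, the best SPO risk of a linear model is
$$\mathrm{OPT}=\inf_{B\in\mathbb R^{d\times(p+1)}}\mathbb E\Big[\max_{w\in W^*(B\bar x)}c^Tw-z^*(c)\Big].$$

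4. *Learner.* A learner is a randomized algorithm that knows $S$ and returns any policy $\hat\pi$. Its running time includes one evaluation of $\hat\pi$. It is *decision-blind* if it computes a cost predictor $\hat f$ without access to $S$ and then uses $\hat\pi(x)=w^*(\hat f(x))$.

The goal is $\mathbb E R(\hat\pi)\le\mathrm{OPT}+\varepsilon$. In lower bounds, learners may be nonuniform, and they read real numbers digit by digit. In upper bounds, we omit a polynomial factor in the bit length of the data.

A *statistical query learner* (Kearns 1998) sees no samples. It asks for expectations of functions $\psi(x,c)\in[-1,1]$ and receives them up to a tolerance $\tau$. This model covers gradient descent on any surrogate loss and any model class, when the gradients are bounded and are used only to accuracy $\tau$.

**Useful notation.** Logarithms are binary. The *grid* has $N\times N$ nodes and $d=2N(N-1)$ edges directed east and south. Its paths join the northwest corner to the southeast corner. The *parametric complexity* $\sigma_p(S)$ is the maximum, over $B$, of the number of linear pieces of $x\mapsto z^*(B\bar x)$.

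## 3. The Structure of Linear Policies

We first describe how much adaptivity a linear policy can have.

**Definition 1.** A *$(D,W)$-policy* works in $D$ rounds. In each round it asks $W$ questions of the form “is $\ell(x)>0$?”, where the affine functions $\ell$ may depend on earlier answers. The answers determine a vertex of $S$.

**Proposition 1 (Depth of Linear Policies).** *For every $B$ there is a $(D,W)$-policy $\pi_B$ with $\pi_B(x)\in W^*(B\bar x)$ for all $x$, where:*

*(a) $D=\lceil\log\nu\rceil$ and $W=\nu^4$ for paths in an acyclic graph with $\nu$ nodes;*

*(b) $D=1$ and $W=d^2$ for matroid bases, including spanning trees;*

*(c) $D=1$ and $W=\sigma_p(S)^2$ for every $S$.*

Note that $\inf_BR(\pi_B)\le\mathrm{OPT}$. Small depth makes the problem statistically easy.

**Proposition 2 (Sample Complexity).** *For shortest paths on the grid, empirical risk minimization over the policies $\pi_B$ achieves $\mathbb ER(\hat\pi)\le\mathrm{OPT}+\varepsilon$ with $O(\varepsilon^{-2}dp\log d\,\log(dp/\varepsilon))$ samples.*

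All proofs are in the Appendix.

### 3.1. An Illustrative Example

Let $t\in(0,1)$ be a feature and let $b$ be an integer. Suppose that a path chooses an integer $r$ at cost $r(r+1)-2btr$. This cost is affine in $t$, and the best choice is $j_1=\lfloor bt\rfloor$, the first base-$b$ digit of $t$.

To find the second digit, we need the cost $r(r+1)-2b^2(t-j_1/b)r$, which contains the product $rj_1$. Remembering $j_1$ in the node would multiply the size of the graph by $b$ for every digit. Instead, let the path carry only a position $s$, the sum of its choices so far. The path computes $j_1$, then chooses $r$, and then computes $j_1$ again. It pays $j_1s$ during the second computation and is refunded $j_1s$ during the first. The net charge is $rj_1$ plus a term that does not depend on $r$.

Each additional digit thus only doubles the length of the path. With $m$ digits in base $2^m$, a graph of size $2^{O(m)}$ reads $m^2$ bits of $t$.

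## 4. Hardness of Best-in-Class Learning

A *formula* is a binary tree of AND and OR gates whose leaves are literals or constants. We assume that subexponentially secure pseudorandom functions exist in $\mathrm{NC}^1$.

**Assumption 1.** There are constants $a\ge3$ and $\alpha\in(0,1]$ with the following property. For all large $\kappa$, there is a distribution over formulas $F:\{0,1\}^\kappa\to\{0,1\}$ of depth at most $a\log\kappa$ such that no oracle circuit of size $2^{\kappa^\alpha}$ distinguishes $F$ from a uniformly random function with advantage $1/100$.

This follows, for example, from subexponential hardness of the decisional Diffie–Hellman problem (Naor and Reingold 2004).

**Theorem 1 (Hardness of Routing).** *Consider shortest paths on the grid. In each part below there is a constant $\gamma>0$ such that the claim holds for all large $d$ and all $1\le p\le d^\gamma$.*

*(a) Under Assumption 1, every learner that uses at most $d^{\gamma p\log d}$ samples and time $2^{d^\gamma}$ has $\mathbb ER(\hat\pi)\ge0.45$ on some instance.*

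*(b) Unconditionally, the same conclusion holds for every statistical query learner that makes at most $d^{\gamma p\log d}$ queries of tolerance at least $d^{-\gamma p\log d}$.*

*In these instances $x\sim\mathcal N(0,I_p)$, the cost is a function of $x$, and $\mathrm{OPT}=0$.*

A policy that ignores $x$ achieves risk at most $1/2$ on the same instances, so the learner gains almost nothing from the features.

The instances have many optimal paths. The next result shows that ties are not the source of the difficulty once costs are noisy.

**Proposition 3 (Gaussian Noise).** *Fix $\lambda>0$. Theorem 1(a) also holds for instances of the form $c=f(x)+\lambda Z$, where $Z\sim\mathcal N(0,I_d)$ is independent of $x$, and where, for some $B$, the set $W^*(f(x))=W^*(B\bar x)$ is almost surely a singleton. Here the conclusion is that the expected risk exceeds the Bayes risk by at least $0.44$.*

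These instances have the unique optimum and the continuous symmetric noise that Elmachtoub and Grigas assume, and a linear model is Bayes optimal. If the noise is removed, SPO+ solves them in polynomial time. Indeed, a large multiple of $B$ then has zero SPO+ loss on any finite sample, and the uniform bound behind Proposition 2 applies.

To treat general problems, we use two operations on polytopes. The *product* $P\times Q$ solves both problems. The *join*
$$P\vee Q=\operatorname{conv}\big(\{(w,0,1,0):w\in P\}\cup\{(0,w,0,1):w\in Q\}\big)$$
chooses one of the two problems and solves it. Both operations preserve compact linear formulations (Balas 1998).

**Theorem 2 (Other Nominal Problems).** *Suppose that Assumption 1 holds.*

*(a) For spanning trees of the complete graph, Theorem 1(a) holds with sample bound $d^{\gamma p}$.*

*(b) Let $P\subseteq\mathbb R^k$ be any 0/1 polytope, with $k$ large and $p\le k$. There is a polytope $S$ of dimension $k^{O(1)}$, built from copies of $P$ by products and joins, with the following property. Every learner that uses at most $\sigma_p(P)/100$ samples and time $2^k$ has $\mathbb ER(\hat\pi)\ge0.45$ on some instance with $\mathrm{OPT}=0$.*

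There are $\nu$-node networks whose minimum $s$–$t$ cut value has $2^{\nu^{\Omega(1)}}$ linear pieces in one parameter (Carstensen 1983b, Mulmuley 1999). The linear program for minimum cut has 0/1 vertices. Part (b) therefore gives the last row of the table in Section 1.1.

### 4.1. Key Results to Prove Hardness

Fix an integer $m$, and put
$$\kappa=b=2^m,\qquad K=4^m,\qquad L=2^m-1,\qquad\delta=\kappa^{-3}.$$
Call $t\in(0,1)$ *regular* if $b^kt$ is at distance at least $\delta$ from the integers for $k=1,\dots,m$. Let $j_1,\dots,j_m$ be the leading base-$b$ digits of $t$. Define the sequences
$$\rho_0=(\,),\qquad \rho_k=(\rho_{k-1},\,j_k,\,\rho_{k-1}).$$
The digit $j_i$ occupies place $2^{i-1}$ of $\rho_k$ whenever $i\le k$.

**Proposition 4 (Reading Digits).** *There are a function $\Phi(t)$ and a function*
$$E(s;t)=\sum_{l=1}^La_l(s_l-s_{l-1})^2+\sum_{l=0}^LU_l(s_l,t),\qquad s\in\{0,\dots,K\}^{L+1},\tag{1}$$
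*with each $a_l>0$ and each $U_l$ affine in $t$, such that the following holds for regular $t$. If the increments of $s$ form $\rho_m$, then $E(s;t)=\Phi(t)$. Otherwise $E(s;t)\ge\Phi(t)+\delta$.*

Call $x$ *good* if every $t_j=(x_j+\kappa)/(2\kappa)$ is regular. For good $x$, let $z(x)\in\{0,1\}^\kappa$ list the $m^2$ leading bits of each $t_j$, padded with zeros. Let $e$ be the eastward edge that leaves the source.

**Proposition 5 (Computing on the Grid).** *Suppose that $pm^2\le\kappa$, that $N\ge\kappa^{a+6}$, and that $m$ is large. For every formula $F$ of depth at most $a\log\kappa$ there is a matrix $B_F$ such that*
$$w_e=F(z(x))\quad\text{for all good }x\text{ and all }w\in W^*(B_F\bar x).\tag{2}$$

The last step applies to any polytope with property (2). Suppose we are given a polytope $S$, a coordinate $e$ that takes both values on $S$, and a feature law with a good set of probability at least $0.99$. Suppose that a map $z$ on the good set takes each value with probability at most $q$. Define the instance $\mathcal D_F$ by
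$$c=(1-2F(z(x)))\,\mathbf 1_e\ \text{ for good }x,\qquad c=0\ \text{ otherwise}.$$
A decision $w$ has loss $|w_e-F(z(x))|$ for good $x$. Hence (2) gives $\mathrm{OPT}=0$.

**Proposition 6 (Unpredictability).** *(a) Suppose that Assumption 1 holds and that $nq\le1/100$. Suppose that the learner's time is $2^{O(\kappa^{\alpha/2})}$. Suppose also that a circuit of this size can sample $(x,z(x))$, to the precision that the learner reads, with statistical error $2^{-\kappa}$. Then $\mathbb ER(\hat\pi)\ge0.45$ on some $\mathcal D_F$ with $F$ of depth at most $a\log\kappa$.*

*(b) If $q\le10^{-4}$, the same conclusion holds unconditionally for a learner that makes $Q$ statistical queries of tolerance $\tau$, provided that $Qq/\tau^2\le1/100$.*

## 5. A Matching Computational Approach

A $(D,W)$-policy may use exponentially many hyperplanes in $D$, but it uses only $W$ at a time. We therefore build a partition that is nearly compatible with every halfspace, and we repeat the construction $D$ times inside the cells.

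**Proposition 7 (A Partition for All Halfspaces).** *Let $X\subset\mathbb R^p$ be a finite multiset, and let $\eta,\beta\in(0,1/2]$. In time $\mathrm{poly}(|X|)\,(p\log(1/\beta)/\eta)^{O(p)}$ one can choose halfspaces that split $X$ into at most $(5p^2/\eta^2)^p$ cells. With probability at least $1-\beta$, every open halfspace agrees with some union of cells on all but an $\eta$ fraction of $X$.*

**Algorithm 1.**

1. Set $\eta=\varepsilon/(2DW)$, and start with one cell containing all sampled features.
2. Repeat $D$ times: split every cell using Proposition 7.
3. Let $\hat f(x)$ be the average sampled cost in the cell of $x$.

A new point is assigned to a cell by applying the chosen halfspaces in order. Any split that leaves one side without samples is skipped.

**Theorem 3 (Decision-Blind Best-in-Class Learning).** *Algorithm 1 uses $(2pDW/\varepsilon)^{O(pD)}\mathrm{poly}(d)$ samples and time, apart from one oracle call per decision. For every 0/1 polytope $S$, every data distribution and every $(D,W)$-policy $\pi$,*
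$$\mathbb ER\big(w^*(\hat f(\cdot))\big)\le R(\pi)+\varepsilon.$$

By Proposition 1, risk $\mathrm{OPT}+\varepsilon$ is therefore attainable with the following numbers of samples and steps:

- $(dp/\varepsilon)^{O(p\log d)}$ for shortest paths, matching Theorem 1;
- $(dp/\varepsilon)^{O(p)}$ for matroids, matching Theorem 2(a);
- $(2p\,\sigma_p(S)/\varepsilon)^{O(p)}\mathrm{poly}(d)$ in general.

For fixed $p$, the last bound is polynomial in the parametric complexity. Theorem 2(b) shows that a polynomial dependence on this quantity is necessary for classes closed under products and joins.

## 6. Conclusion

We have determined, up to a constant in the exponent, the cost of matching the best linear model for shortest paths and spanning trees. For routing, the statistical advantage of decision-focused training over Algorithm 1 is enormous, but no subexponential-time method can realize it in general.

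These are worst-case results, and Theorems 1(a) and 2 rest on Assumption 1. They do not contradict the empirical success of SPO+. They show that an explanation of that success needs more than Gaussian features, benign noise and a linear model that decides well.

We have not settled the case of a fixed feasible region with many features and $\mathrm{OPT}=0$. With three alternatives, that case already contains the problem of learning an intersection of two halfspaces, which remains open (Alman et al. 2026).

## Appendix: Proofs

We use one standard fact. Suppose that a class of policies produces at most $\Pi$ distinct lists of decisions on any $n$ points, and let $\hat R$ denote empirical risk. Symmetrization and Massart's lemma give
$$\mathbb E\sup_\pi\,\big(R(\pi)-\hat R(\pi)\big)\le2\sqrt{2\ln\Pi/n}.\tag{3}$$
We also use that $k$ open halfspaces in $\mathbb R^r$ have at most $(k+1)^r$ membership patterns.

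### Proof of Proposition 1

(a) After round $k$, we know for each pair of nodes a cheapest path with at most $2^k$ edges, if one exists. Its predicted cost is affine in $x$. In the next round, for each pair of nodes, we compare all concatenations of two known paths through a middle node. This takes at most $\nu^4$ questions. Each question has the form $g^TB\bar x>0$, where $g$ depends only on earlier answers. On an impossible list of answers, the policy returns an arbitrary vertex.

(b) The greedy algorithm needs only the order of the predicted costs.

(c) For each linear piece, choose a vertex whose predicted cost equals that piece. The minimum of these affine functions is $z^*(B\bar x)$ everywhere. Compare all pairs. ∎

### Proof of Proposition 2

Fix $n$ points. Given all earlier answers, one round asks $nW$ questions that are linear in $B$. Hence $\Pi\le(nW+1)^{d(p+1)D}$. Apply (3) with $D=O(\log d)$ and $W=d^{O(1)}$, and use $\inf_BR(\pi_B)\le\mathrm{OPT}$. ∎

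### Proof of Proposition 4

We construct functions $E_k$ of $2^k$ positions in $\{0,\dots,K\}$, of the form (1). We show that $E_k$ equals a value $\Phi_k(t)$ when the increments form $\rho_k$, and that it is at least $\Phi_k(t)+\delta$ otherwise. Start with $E_0=\Phi_0=0$. Put
$$G_k(s)=\sum_{i=1}^kb^{-i}\big(s_{2^{i-1}}^2-s_{2^{i-1}-1}^2\big),\qquad t^{(k)}=\sum_{i=1}^kj_ib^{-i}.$$
If $s$ has increments $\rho_k$, and $s+\Delta$ is its translate by $\Delta$, then
$$G_k(s+\Delta)-G_k(s)=2\Delta\,t^{(k)}.\tag{4}$$

Split a list of $2^k$ positions into halves $s$ and $s'$. Let $r$ be the increment from the last entry of $s$ to the first entry of $s'$. With $\Lambda=13b^mK^2/\delta$, define
$$E_k=\Lambda\big(E_{k-1}(s)+E_{k-1}(s')\big)+J,$$
$$J=r(r+1)-2b^ktr+b^k\big(G_{k-1}(s')-G_{k-1}(s)\big).$$
This has the form (1), and $|J|\le6b^mK^2$.

Suppose first that both halves have increments $\rho_{k-1}$. Let $\Sigma$ be the sum of these increments. Then $s'=s+\Sigma+r$, so (4) gives
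$$J=r(r+1)-2ru+2b^k\Sigma\,t^{(k-1)},\qquad u=b^k\big(t-t^{(k-1)}\big).$$
This depends on the positions only through $r$. Over the integers it is minimized at $r=\lfloor u\rfloor=j_k$. Every other integer costs at least $2\operatorname{dist}(u,\mathbb Z)\ge2\delta$ more.

Let $J^*$ be the value at $r=j_k$, and set $\Phi_k=2\Lambda\Phi_{k-1}+J^*$. This value is attained within the allowed positions, because the entries of $\rho_k$ sum to at most $L(b-1)\le K$. In particular, $|J^*|\le6b^mK^2$.

If either half has other increments, then
$$E_k-\Phi_k\ge\Lambda\delta-12b^mK^2\ge\delta.$$
This completes the induction. Take $E=E_m$ and $\Phi=\Phi_m$. ∎

### Proof of Proposition 5

A *network* is a rectangular grid with eastward and southward edges, whose weights are affine in $x$ or equal to $+\infty$. Edges that we do not mention have weight $+\infty$. The *value* of a network is the distance from its northwest corner to its southeast corner. Its *size* is its number of rows plus its number of columns.

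*Step 1: composition.* In *series*, we identify the southeast corner of one network with the northwest corner of another. The values add.

In *parallel*, we place the first network in the northeast block of a larger rectangle and the second in the southwest block. We join their corners to the outer corners by edges of weight zero along the four sides. The value is the minimum of the two values. A finite-weight path uses the first network exactly when its first edge goes east.

Under both operations, the size is at most the sum of the sizes.

*Step 2: a network with value $\min_sE(s;t)$.* Expanding the squares in (1) gives
$$E=-\sum_{l=1}^L2a_ls_{l-1}s_l+\sum_{l=0}^LV_l(s_l,t),$$
with each $V_l$ affine in $t$.

For each $l$, make a square block. Label its rows $K,\dots,0$ from top to bottom and its columns $0,\dots,K$ from left to right. Southward edges have weight $0$, and eastward edges in row $i$ have weight $-2a_li$. A path that enters row $i$ from the west and leaves column $i'$ to the south uses $i'$ eastward edges. All of them lie in rows labeled at most $i$. Its least possible cost is therefore $-2a_lii'$, attained by going east first.

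Place the blocks along the diagonal. Join column $i$ of block $l$ to row $i$ of block $l+1$ by a wire that runs south and then east and has total weight $V_l(i,t)$. These wires are nested, so they share no nodes.

Add a zero-weight column to the west of the first block, from which row $i$ is entered at cost $V_0(i,t)$. Add a zero-weight row below the last block, which is entered from column $i$ at cost $V_L(i,t)$. The resulting network has value $\min_sE(s;t)$ and size $O(LK)=O(\kappa^3)$.

*Step 3: literals.* Put one such network for each feature in series. For good $x$, the value is $\Psi(x)=\sum_j\Phi(t_j)$. Say that a network *represents* a statement about $z(x)$ if, for every good $x$, its value equals $\Psi(x)$ when the statement is true and exceeds $\Psi(x)$ when it is false.

To represent “digit $i$ of $t_j$ equals $r$”, add the term $(s_{2^{i-1}}-s_{2^{i-1}-1}-r)^2$ to the function (1) for feature $j$. The result still has the form (1). By Proposition 4, its minimum is unchanged if the statement is true, and it rises by at least $\delta$ otherwise.

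A literal of $z(x)$ is a disjunction of at most $b$ such statements, so a parallel composition represents it. A constant is represented by adding $0$ or $1$ to the value $\Psi$. Each leaf thus has size $O(p\kappa^4)$.

*Step 4: formulas.* Represent OR by parallel composition. Represent AND by series composition with all weights halved. This represents $F$, and also $\neg F$ by De Morgan's laws, in size $O(\kappa^a\cdot p\kappa^4)=O(\kappa^{a+5})$.

Put the networks for $F$ and $\neg F$ in parallel, in that order. For good $x$, every shortest path starts eastward if $F(z(x))=1$ and southward otherwise. Place this network in the northwest corner of the $N\times N$ grid, and join it to the sink by a zero-weight path. Since good $x$ are bounded, we may replace $+\infty$ by a large constant. The weights now define $B_F$, and (2) holds. ∎

### Proof of Proposition 6

Let $g\ge0.99$ be the probability of the good set.

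(a) Consider the following test of an oracle $F$. Draw $n+1$ feature vectors, and query $F$ to form the costs of $\mathcal D_F$. Run the learner on the first $n$ examples. At the last point $x$, guess $1$ with probability $\hat\pi(x)_e$. Accept if $x$ is good and the guess equals $F(z(x))$.

For large $\kappa$, this test is a circuit of size at most $2^{\kappa^\alpha}$. Its sampling error changes the acceptance probability by less than $0.001$.

For pseudorandom $F$, the ideal test accepts with probability $g-\mathbb ER(\hat\pi)$. For uniformly random $F$, the bit $F(z(x))$ is independent of the guess unless $z(x)$ occurred in the sample. The ideal test then accepts with probability at most $g/2+nq$. Averaging over pseudorandom $F$, we obtain
$$\mathbb ER(\hat\pi)\ge g/2-nq-0.012\ge0.45.$$
Some fixed $F$ attains this bound.

(b) Let $F$ be the parity of a uniformly random subset of the $\kappa$ bits. It has a formula of depth at most $a\log\kappa$. Put $y=2F(z(x))-1$. Let $h(x)\in[-1,1]$ vanish off the good set. By orthogonality of the parities,
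$$\mathbb E_F\big(\mathbb E_x[y\,h(x)]\big)^2=\sum_z\big(\mathbb E_x[h(x)\mathbf 1\{z(x)=z\}]\big)^2\le q.\tag{5}$$

Every query can be written as $\psi_0(x)+y\,h(x)$, with $h$ of this kind and with $\psi_0$ and $h$ independent of $F$. Answer it with $\mathbb E\psi_0(x)$. By (5) and Markov's inequality, all $Q$ answers are valid for all but a fraction $Qq/\tau^2$ of the parities.

The policy produced by these answers does not depend on $F$. Its risk is
$$\tfrac12g-\tfrac12\,\mathbb E_x\big[y\,(2\hat\pi(x)_e-1)\,\mathbf 1\{x\text{ good}\}\big].$$
For the exceptional parities, switch to true answers at the first invalid query; the risk there is nonnegative. Applying (5) once more, the average risk is at least $g/2-\sqrt q/2-Qq/\tau^2\ge0.45$. ∎

### Proof of Theorem 1

For part (b), take $a=3$ and $\alpha=1$. Set $m=\lfloor\log N/(a+6)\rfloor$ and $A=2a+13$. For large $N$ we have $\kappa^{a+6}\le N$ and $d\le\kappa^A$. Choose
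$$\gamma=\min\{\alpha/(2A),\,1/(4A^2)\}.$$
Then
$$p\le d^\gamma\le\kappa^{\alpha/2},\qquad pm^2\le\kappa,\qquad d^{\gamma p\log d}\le2^{pm^2/4}.$$
In particular, Proposition 5 applies.

Let $x\sim\mathcal N(0,I_p)$. The $t_j$ are independent, and each has density at most $\kappa$. Hence $x$ fails to be good with probability at most
$$2pm\kappa\delta+p\,\mathbb P(|x_1|\ge\kappa),$$
which tends to zero. Each value of $z(x)$ has probability at most
$$q=(\kappa b^{-m})^p=2^{-p(m^2-m)}.$$

Both $nq$ and $Qq/\tau^2$ are at most $2^{-p(m^2/4-m)}$, which tends to zero. A Gaussian can be sampled to any precision in time polynomial in the number of digits. Proposition 6 now gives both parts. ∎

### Proof of Proposition 3

In the proof of Proposition 5, the two branches differ by a gap that is bounded below on the good set. We may therefore perturb the intercepts of $B_F$ so that (2) still holds and distinct paths have distinct intercepts. The set $W^*(B_F\bar x)$ is then almost surely a singleton.

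Let $c_F(x)$ be the cost in $\mathcal D_F$. Put $f(x)=c_F(x)+\theta B_F\bar x$ with $\theta>0$. The path $w^*(B_F\bar x)$ minimizes the first term and uniquely minimizes the second, so it uniquely minimizes $f(x)$. For the same reason, the excess risk of any policy under $f$ is at least its risk under $\mathcal D_F$.

At $\theta=0$, the test in Proposition 6 can add the noise itself. Some $F$ therefore forces expected risk at least $0.45$ under $\mathcal D_F$. As $\theta\to0$, the law of the $n$ noisy examples converges in total variation to its law at $\theta=0$. Risk under $\mathcal D_F$ lies in $[0,1]$, so a small positive $\theta$ gives the bound $0.44$. ∎

### Proof of Theorem 2

(a) Let $\kappa=2^m$, with $m$ a small constant multiple of $\log d$. Call $x$ good if it lies in $(-\kappa,\kappa)^p$. Divide $(-\kappa,\kappa)$ into $\kappa^3$ equal intervals, and discard their endpoints from the good set. Let $z(x)$ encode the intervals that contain the coordinates of $x$. For Gaussian features, $q\le\kappa^{-2p}$.

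The condition $\theta<x_j<\theta'$ holds exactly when both edges of a two-edge path with weights $\theta-x_j$ and $x_j-\theta'$ are negative. A literal of $z(x)$ is a disjunction of such conditions. A constant is a two-edge path with weights $-1$ or $+1$.

Use series composition for AND and parallel composition for OR. This gives a simple graph with $O(\kappa^{a+3})$ nodes, whose two terminals are joined by a path of negative edges exactly when $F(z(x))=0$. Let $e$ join the terminals directly, with weight $0$. Give all other edges of the complete graph weight $1$.

If a negative path exists, then $e$ is the unique heaviest edge of a cycle, so it lies in no minimum spanning tree. Otherwise $e$ is the unique lightest edge leaving the set of nodes reachable from one terminal by negative edges, so it lies in every minimum spanning tree. Thus (2) holds. For small $\gamma$ we have $n\le\kappa^p$, and Proposition 6(a) applies.

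(b) Let $\sigma=\sigma_p(P)$. Choose a matrix $B$ that attains $\sigma$, and one point in the interior of each linear piece. The optimal faces at these points are disjoint. After a small perturbation of the intercepts, the points have unique and distinct optimal vertices. Let $x$ be uniform on these points, rescaled to lie in $[0,1]^p$. Let $z(x)$ be the optimal vertex, padded with zeros. Then $q=1/\sigma$.

Take $\kappa=\lceil k^{2/\alpha}\rceil$. Since $\sigma\le2^k$, the points can be stored, to the $2^k$ digits that the learner can read, in a circuit of size $2^{O(\kappa^{\alpha/2})}$.

Define $P_0=P\vee P$ and $P_{h+1}=(P_h\times P_h)\vee(P_h\times P_h)$. Say that costs *represent* a statement if their optimal value equals $\min_{w\in P}(B\bar x)^Tw$ when the statement is true, and exceeds it otherwise.

On $P_0$, a literal is represented by adding $w_i$ or $1-w_i$ to the objective $(B\bar x)^Tw$ of both copies. Constant terms are placed on the indicator coordinates of the join. Joins represent OR, and products with halved costs represent AND. By repeating subformulas, $P_h$ represents every formula of depth at most $h$.

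Take $h=\lceil a\log\kappa\rceil$ and $S=P_{h+1}$. The dimension of $S$ is $O(4^hk)=k^{O(1)}$. Represent $F\wedge F$ on the first branch of $S$ and $\neg F\wedge\neg F$ on the second. Then (2) holds with $e$ the indicator of the first branch, and Proposition 6(a) applies. ∎

### Proof of Proposition 7

Draw $s=O(\eta^{-1}(p\log(1/\eta)+\log(1/\beta)))$ random points of $X$. Symmetric differences of halfspaces have VC dimension $O(p)$. By the ε-net theorem (Haussler and Welzl 1987), with probability at least $1-\beta$, any two halfspaces that agree on these points disagree on at most an $\eta/2$ fraction of $X$. Using linear programming, list one halfspace for each of the at most $(s+1)^{p+1}$ patterns on these points.

Start with the trivial partition. While some listed halfspace differs from every union of cells on more than an $\eta/2$ fraction of $X$, refine the partition by that halfspace.

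The binary entropy of a bit with mean $u$ is at least $2\min(u,1-u)$. Each refinement therefore raises the entropy of the cell of a random point of $X$ by at least $\eta$. After $k$ refinements there are at most $(k+1)^p$ cells. Hence
$$k\eta\le p\log(k+1)\le2p\sqrt k,$$
which gives $k\le4p^2/\eta^2$ and the stated number of cells.

At termination, every listed halfspace is within $\eta/2$ of a union of cells. Every open halfspace is within $\eta/2$ of a listed one. ∎

### Proof of Theorem 3

The algorithm creates at most $M=(5p^2/\eta^2)^{pD}$ final cells, and it calls Proposition 7 at most $DM$ times. Take $\beta=\varepsilon/(4DM)$. Then all calls succeed with probability at least $1-\varepsilon/4$. Assume that they do.

Fix a $(D,W)$-policy $\pi$. We record answers for the cells, level by level. The answers already recorded for a cell and its ancestors determine the next $W$ questions of $\pi$. For each child of the cell, record the majority answer to each of these questions among its sample points.

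By Proposition 7, the recorded answers at one level are wrong on at most a $W\eta$ fraction of the sample. The answers recorded for a final cell determine a vertex. This defines a policy $\pi'$ that is constant on cells and that agrees with $\pi$ on all but a $DW\eta=\varepsilon/2$ fraction of the sample.

The objective is linear, so $\hat\pi=w^*(\hat f(\cdot))$ minimizes empirical risk among all policies that are constant on cells. Hence
$$\hat R(\hat\pi)\le\hat R(\pi')\le\hat R(\pi)+\varepsilon/2.$$
Accounting for the failure probability gives $\mathbb E\hat R(\hat\pi)\le R(\pi)+3\varepsilon/4$.

Finally, $\hat\pi$ is a binary tree with at most $M$ leaves, with halfspace splits and with vertices of $S$ as labels. On $n$ points, such trees produce at most
$$\Pi=\big(4\,(n+1)^{p+1}\,2^d\big)^M$$
lists of decisions. By (3), $n=M\cdot\mathrm{poly}(d,p,\log M,1/\varepsilon)$ samples ensure that $\mathbb E[R(\hat\pi)-\hat R(\hat\pi)]\le\varepsilon/4$. The running time follows from Proposition 7. ∎

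## References

Alman J, Patel S, Servedio RA (2026) Learning functions of halfspaces. arXiv:2603.08700.

Balas E (1998) Disjunctive programming: Properties of the convex hull of feasible points. *Discrete Appl. Math.* 89.

Barth F, Funke S, Proissl C (2022) An upper bound on the number of extreme shortest paths in arbitrary dimensions. *ESA*.

Bennouna O, Zhang J, Amin S, Ozdaglar A (2024) Addressing misspecification in contextual optimization. arXiv:2409.10479.

Blum A, Furst M, Jackson J, Kearns M, Mansour Y, Rudich S (1994) Weakly learning DNF and characterizing statistical query learning using Fourier analysis. *STOC*.

Carstensen PJ (1983a) *The Complexity of Some Problems in Parametric Linear and Combinatorial Programming.* PhD thesis, University of Michigan.

Carstensen PJ (1983b) Complexity of some parametric integer and network programming problems. *Math. Programming* 26.

Daniely A, Vardi G (2021) From local pseudorandom generators to hardness of learning. *COLT*.

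Diakonikolas I, Iakovidis G, Kane DM, Ma M (2026) Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.

Diakonikolas I, Iakovidis G, Ma M (2026) Polynomial-time robust multiclass linear classification under Gaussian marginals. arXiv:2605.21428.

El Balghiti O, Elmachtoub AN, Grigas P, Tewari A (2019) Generalization bounds in the predict-then-optimize framework. *NeurIPS*.

Elmachtoub AN, Grigas P (2022) Smart “predict, then optimize”. *Management Sci.* 68(1). arXiv:1710.08005.

Gajjar K, Radhakrishnan J (2019) Parametric shortest paths in planar graphs. *FOCS*.

Goldberg PW, Jerrum MR (1995) Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning* 18.

Gusfield D (1980) *Sensitivity Analysis for Combinatorial Optimization.* PhD thesis, University of California, Berkeley.

Haussler D, Welzl E (1987) ε-nets and simplex range queries. *Discrete Comput. Geom.* 2.

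Ho-Nguyen N, Kılınç-Karzan F (2022) Risk guarantees for end-to-end prediction and optimization processes. *Management Sci.* 68.

Hu Y, Kallus N, Mao X (2022) Fast rates for contextual linear optimization. *Management Sci.* 68.

Huang M, Gupta V (2024) Decision-focused learning with directional gradients. *NeurIPS*. arXiv:2402.03256.

Kearns M (1998) Efficient noise-tolerant learning from statistical queries. *J. ACM* 45.

Kharitonov M (1993) Cryptographic hardness of distribution-specific learning. *STOC*.

Klivans AR, Sherstov AA (2009) Cryptographic hardness for learning intersections of halfspaces. *J. Comput. System Sci.* 75.

Liu H, Grigas P (2021) Risk bounds and calibration for a smart predict-then-optimize method. *NeurIPS*.

Matoušek J (1992) Efficient partition trees. *Discrete Comput. Geom.* 8.

Megiddo N (1983) Applying parallel computation algorithms in the design of serial algorithms. *J. ACM* 30.

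Mulmuley K (1999) Lower bounds in a parallel model without bit operations. *SIAM J. Comput.* 28.

Mulmuley K, Shah P (2001) A lower bound for the shortest path problem. *J. Comput. System Sci.* 63.

Naor M, Reingold O (2004) Number-theoretic constructions of efficient pseudo-random functions. *J. ACM* 51.

Valiant LG (1984) A theory of the learnable. *Comm. ACM* 27.
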